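# Reshaping Binary Images with Few Interchanges

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the reconfiguration of binary images by ***interchanges***, each of which swaps a black pixel with one of its eight neighbors that is white. Both the black and the white pixels must remain 4-connected at all times. Bose, Dujmović, Hurtado, and Morin showed that $\mathcal O(n^4)$ interchanges suffice between any two such images with $n$ black pixels, while the best lower bound is $\Omega(n^2)$. Of the four standard combinations of 4- and 8-connectivity, this is the one for which they left a gap.

We close the gap by showing that $\Theta(n^2)$ is the correct bound. More generally, $\mathcal O(nD)$ interchanges suffice if both images lie in a square of side $D$, and this input-sensitive bound is worst-case optimal as well. We also observe that the compression chain of Cannon, Daymude, Randall, and Richa needs $\Omega(n^3)$ steps when started from a line, which is the lower half of their conjecture on its running time.

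## 1 Introduction

Changing a shape by small local steps without changing its topology is a basic task in digital image processing and in programmable matter. In the model of Rosenfeld, Saha, and Nakamura [11], a step swaps the colors of two neighboring pixels. It is allowed only if the foreground and the background both stay connected. Rosenfeld and Nakamura [10] proved that any two simply connected images of equal area can be transformed into one another in this way.

Bose et al. [5] asked how many steps are needed. They call an image *$B_a,W_b$-connected* if its black pixels are $a$-connected and its white pixels are $b$-connected, for $a,b\in\{4,8\}$. For $(a,b)\in\{(4,8),(8,4),(8,8)\}$, they proved a tight bound of $\Theta(n^2)$. For $(4,4)$, they obtained $\mathcal O(n^4)$. To the best of our knowledge, this bound has not been improved since it first appeared in 2005.

The $(4,4)$ case is the most restrictive one. Its images are the interiors of simple lattice polygons, so two parts of the shape may not touch even at a corner. A pixel therefore cannot enter a corridor of width one, or walk across its mouth. In a tightly wound spiral, almost every pixel of either color is a cut vertex.

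### 1.1 Our contributions

We determine the worst-case number of interchanges for $B_4,W_4$-connected images.

- Any two images with $n$ black pixels are, up to translation, connected by $\mathcal O(n^2)$ interchanges (Theorem 12). This matches the lower bound.
- If both images lie in a square of side $D$, then $\mathcal O(nD)$ interchanges suffice (Theorem 15). This is optimal for $D\le n\le D^2/16$ (Theorem 2). For images of diameter $\mathcal O(\sqrt n)$, the bound is $\mathcal O(n^{3/2})$.
- The distance bound behind Theorem 2 implies that the compression chain of [6] needs $\Omega(n^3)$ steps from a line (Corollary 3).

The main tool is a diagonal chain of nested corners that alternate in color. Flipping it from the inside out either frees a pixel on the outside or moves pixels downward, and the total cost can be amortized. Statements marked (★) are proved in the appendix.

### 1.2 Related work

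Dumitrescu and Pach [8] and Abel et al. [1] gave quadratic algorithms for sliding squares and cubes. Akitaya et al. [2] gave an input-sensitive algorithm for squares. These models protect only the foreground, and their algorithms may create holes.

We use three techniques from earlier work. Reducing an image to a vertical segment by a sweep follows Bose et al. [5]. Gathering a supply of modules first and then building a scaffold from it is the plan of the parallel algorithms in [3, 4]. The term *teleport*, for freeing a module through a chain of moves of other modules, is from [3].

**Stochastic reconfiguration.** Cannon et al. [6] apply random topology-preserving moves on the triangular lattice. They prove that a sufficiently strong bias toward neighbors eventually yields a shape of small perimeter. Based on simulations, they conjecture that this takes $\Omega(n^3)$ and $\mathcal O(n^4)$ steps.

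## 2 Preliminaries

A ***pixel*** is a point $(x,y)\in\mathbb Z^2$, lying in column $x$ and row $y$. Its ***ring*** consists of its eight neighbors N, NE, E, SE, S, SW, W, NW in cyclic order. The pixels N, E, S, W are its *4-neighbors*.

**Images.** An ***image*** is a finite set of $n$ black pixels; all other pixels are white. It is ***valid*** if each color is connected under 4-adjacency. We assume $n\ge2$, since a single pixel moves freely.

**Moves.** An ***interchange*** swaps the colors of a black pixel and a white pixel in its ring, and must produce a valid image. We regard it as a move of the black pixel. Interchanges are reversible.

**Problem statement.** Given two valid images with $n$ black pixels each, we ask for a short sequence of interchanges that turns one into the other.

**Simple pixels.** A pixel is ***simple*** if its ring consists of exactly one black arc and one white arc, each containing a 4-neighbor. This does not depend on the color of the pixel itself. To ***flip*** a pixel is to change its color.

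**Lemma 1.** *(a) A valid image has no $2\times2$ block colored like a checkerboard. (b) Flipping a simple pixel of a valid image gives a valid image.*

*Proof.* (a) Join the two black pixels of the block by a black 4-path, and close the path along the diagonal. This curve separates the two white pixels, and no white 4-path crosses it.

(b) Consecutive ring pixels are 4-adjacent. A path through the flipped pixel can therefore be rerouted along the arc of its old color. In its new color, the pixel has a 4-neighbor. ∎

Hence two successive flips of neighboring simple pixels of opposite colors form an interchange.

**Routes.** Let $q_0$ be a simple black pixel of a valid image $I$. A ***route*** is a sequence $q_0,\dots,q_m$ of successive neighbors that are all white and simple in $I\setminus\{q_0\}$. By Lemma 1, we can ***carry*** the pixel from $q_0$ to $q_m$ with $m$ interchanges.

In particular, a pixel can follow a straight black side, step diagonally around a convex corner, and pass through a concave corner. The only condition is that the rings it visits contain no other black pixels.

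## 3 Lower bounds

We start with the distance bound, which extends the comparison of a horizontal and a vertical segment.

**Theorem 2.** *For $D\le n\le D^2/16$, there are two valid images with $n$ black pixels in a square of side $D$ that are $\Omega(nD)$ interchanges apart, even if one of them may be translated.*

*Proof.* Let $I$ consist of the first $n$ pixels of the square in row-by-row order. Let $I'$ be any translate of its transpose, with leftmost column $c$. An interchange changes $f=\sum|x-c|$, summed over all black pixels, by at most one.

We have $f(I')\le n^2/D\le nD/16$. At least half of the pixels of $I$ lie in complete rows, and each complete row contributes at least $\lfloor D^2/4\rfloor\ge D^2/5$. Thus $f(I)\ge nD/10$. ∎

The same argument has a consequence for the chain $\mathcal M$ of [6], which has a bias parameter $\lambda>0$. We need the following facts from that paper.

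- A step moves at most one of $n$ particles to an adjacent vertex of the triangular lattice.
- Connected hole-free configurations, taken up to translation, form a closed class. On this class, $\mathcal M$ is reversible with respect to $\pi(\sigma)\propto\lambda^{e(\sigma)}$, where $e(\sigma)\le3n$ counts adjacent pairs.
- A configuration is *$\alpha$-compressed* if its perimeter is at most $\alpha$ times the minimum, and the minimum is at most $4\sqrt n$.

**Corollary 3.** *For all $\lambda>0$ and $\alpha>1$, there is a $c>0$ such that the following holds for large $n$. Started from a line, $\mathcal M$ visits an $\alpha$-compressed configuration within $cn^3$ steps with probability at most $e^{-n}$.*

*Proof.* Let $x$ be the lattice coordinate along the line $\sigma$. In an $\alpha$-compressed configuration $\tau$, all values of $x$ lie within $4\alpha\sqrt n$ of each other. As in Theorem 2, the transition graph distance from $\sigma$ to $\tau$ is
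$$d\ge\lfloor n^2/4\rfloor-4\alpha n^{3/2}\ge n^2/5 .$$
The Carne–Varopoulos bound for reversible chains [7, 12], see also [9, Chapter 13], states that
$$P^t(\sigma,\tau)\le2\sqrt{\pi(\tau)/\pi(\sigma)}\;e^{-d^2/(2t)} .$$
There are at most $36^n$ configurations, since each is traced by a walk of length less than $2n$. Let $\Lambda=\max(\lambda,1/\lambda)$. Summing over $\tau$ and $t\le cn^3$ bounds the probability by $2cn^3\,36^n\Lambda^{3n/2}e^{-n/(50c)}$. This is at most $e^{-n}$ for small $c$. ∎

## 4 Teleport

A pixel is a ***corner*** if its neighbors W, NW, and N all have the color opposite to its own. A corner is a ***bend*** if, in addition, E and S have its own color and SE has the opposite color.

**Lemma 4.** *Every corner of a valid image is simple or a bend.*

*Proof.* By connectivity, at least one of E and S has the color of the corner.

If both do, then either the corner is a bend or SE has its color too. In the latter case, the ring pixels of that color are E, SE, S, and possibly NE and SW. They form one arc.

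If only E does, then SW has the opposite color by Lemma 1(a). The ring pixels of the corner's color are then E and possibly NE and SE, again one arc. The case of S is symmetric. ∎

If $p$ is a bend, then its SE neighbor is a corner of the opposite color. Bends are therefore nested along a diagonal, as in Figure 1.

```
. . . . . . .
. 0 # # # # #
. # 1 . . . .
. # . 2 # # #
. # . # 3 . .
. # . # . . .
```
*Figure 1. Black pixels are marked #. The pixels $p_0,p_2$ are black and $p_1,p_3$ are white. The first three are bends, and $p_3$ is simple.*

**Lemma 5.** *Let $p_0$ be a black corner of a valid image. Let $Q$ be a box of height $h$ that contains every black pixel weakly below and weakly to the right of $p_0$. There is a sequence of at most $h$ interchanges that changes only $p_0$ and pixels of $Q$ in lower rows, and that has one of two outcomes:*

1. *Every interchange moves a black pixel down by one row, and $p_0$ becomes white.*
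2. *Every interchange moves a black pixel up by one row, and $p_0$ is black and simple afterward.*

*Proof.* Let $p_i=p_0+(i,-i)$, and let $k$ be the first index for which $p_k$ is not a bend. It exists because the image is finite. The pixels $p_0,\dots,p_k$ are corners of alternating colors, and $p_k$ is simple by Lemma 4.

The black $p_i$ lie in $Q$. A white $p_i$ has black N and W neighbors, which lie in $Q$, so it lies in $Q$ as well. In particular, $k<h$.

We flip the pixels in the order $p_k,p_{k-1},\dots$ Once $p_{i+1}$ has been flipped, the neighbors E, SE, S of $p_i$ have its own color, and W, NW, N have the opposite color. Thus $p_i$ is simple when its turn comes, and we can group the flips into interchanges.

If $k$ is odd, then $p_k$ is white. We move $p_{k-1}$ to $p_k$, then $p_{k-3}$ to $p_{k-2}$, and so on, ending with $p_0$ to $p_1$. This is outcome 1.

If $k$ is even, then $p_k$ is black. We move $p_k$ to $p_{k-1}$, and so on, ending with $p_2$ to $p_1$. This is outcome 2; for $k=0$, no move is needed. ∎

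## 5 A worst-case optimal algorithm

Let the image lie in $Q=[1,w]\times[1,h]$. We sweep $Q$ from top to bottom and stack the freed pixels above the sweep line.

### 5.1 Towers

A valid image is ***$y$-swept*** if it has the following two properties.

- **(S.1)** All black pixels in rows at most $y$ lie in $Q$. We call them the ***core***.
- **(S.2)** The black pixels above row $y$ form vertical segments, called ***towers***. Each tower starts in row $y+1$ and stands on a black pixel of row $y$. No two towers are in adjacent columns.

The ***height*** of a tower is its number of pixels. A ***run*** is a maximal horizontal black segment in row $y$.

Our routes use two kinds of pixels. Suppose that, in every column, the black pixels in rows at least $y$ form a possibly empty segment that starts in row $y$.

- A ***top position*** is the lowest white pixel above a black pixel of row $y$.
- A ***side position*** is a pixel $(x,r)$ with $r>y$ such that one adjacent column is black in row $r$, while column $x$ and the other adjacent column are white in all rows at least $r-1$.

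**Observation 6.** *Top positions and side positions are simple.*

Indeed, the black ring pixels of a top position are S, an initial part of SW, W, NW, and an initial part of SE, E, NE. Those of a side position are E, SE, and possibly NE, or the mirror image of this. In both cases, N is white.

We measure progress by the potential
$$\Phi=\sum_{(x,r)\text{ in a tower}}(x+2r).$$
An operation is ***cheap*** if it keeps the image $y$-swept and uses at most $2\Delta\Phi$ interchanges, where $\Delta\Phi>0$ is the increase of $\Phi$.

**Merge.** Two towers at distance two enclose a corridor of width one. A pixel can cross this corridor if it jumps above the top of the shorter tower.

**Lemma 7.** *If two towers at distance two have different heights, then moving the top pixel of the shorter one onto the taller one is cheap.*

*Proof.* Let the heights be $s<t$, and let $m$ be the column between the towers. We carry the pixel from row $y+s$ through the side positions $(m,y+s+1),\dots,(m,y+t)$ to the top position of the taller tower. This takes $t-s+1\ge2$ interchanges, and $\Delta\Phi\ge2(t-s+1)-2\ge t-s+1$. ∎

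Repeating this step ***merges*** the two towers. The jump is not available for towers of equal height, so ties need separate treatment.

**Lemma 8 (★).** *Suppose that towers in columns $x$ and $x+2$ have equal height $s$, and that one of the following holds:*

*(a) $s\ge3$ and column $x-2$ has no tower;*

*(b) $s\le2$ and both towers stand on the same run.*

*Then there is a cheap operation that removes the tower in column $x$ and leaves the core unchanged.*

**Shift.** Rebuilding a tower in the next column, pixel by pixel from the top, takes a quadratic number of moves. We instead slide a kink along it.

**Lemma 9 (★).** *Suppose that column $x$ has a tower, $(x+1,y)$ is black, and column $x+2$ has no tower. Then moving the tower to column $x+1$ is cheap.*

**Lift.** The last operation transfers a pixel from the core to a tower.

**Lemma 10 (★).** *Let a run occupy the columns $a,\dots,b$ with $a<b$, and let it have no tower outside column $b$. If $(a,y)$ is simple, then moving it to the top position of column $b$ is cheap.*

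### 5.2 The sweep

The input is $h$-swept and has no towers. We repeatedly apply the first applicable rule of Algorithm 1.

> **Algorithm 1: Sweep.**
>
> 1. If two towers at distance two have different heights, **merge** them.
> 2. If two towers at distance two have equal height at least 3, apply Lemma 8(a) to the leftmost such pair.
> 3. If two towers at distance two stand on the same run, apply Lemma 8(b).
> 4. If a tower does not stand on the right end of its run, **shift** it.
> 5. If a run has at least two pixels, apply Lemma 5 to its left end. In outcome 2, **lift** that pixel.
> 6. If there is a black pixel below row $y$, decrease $y$ by one. Otherwise, stop.

**Lemma 11.** *Started from any swept image, Algorithm 1 keeps the image swept and ends with a vertical segment. As long as no pixel is placed above row $Y\ge h$, it uses $\mathcal O(n(w+Y))$ interchanges.*

*Proof.* We first check that each rule can be executed.

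In Rule 2, a tower in column $x-2$ would have the same height as the pair, because Rule 1 does not apply. This contradicts the choice of the leftmost pair. In Rule 3, the two heights are equal and at most 2, because Rules 1 and 2 do not apply. In Rule 4, a tower in column $x+2$ would stand on the same run, which is excluded by Rules 1–3.

In Rule 5, all towers stand on right ends of runs. The left end of the chosen run is therefore a corner. Lemma 5 preserves (S.1), and it changes no other pixel in a row at least $y$.

In Rule 6, every run is a single pixel. Such a pixel and its tower can be 4-adjacent to the rest of the image only through the pixel below it. Thus either the image is one vertical segment, or it is $(y-1)$-swept.

It remains to count interchanges. The potential $\Phi$ lies between $0$ and $n(w+2Y)$, and neither Lemma 5 nor Rule 6 decreases it. The cheap operations therefore use $\mathcal O(n(w+Y))$ interchanges in total. The same bound covers a last operation that is interrupted.

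For the interchanges of Lemma 5, let $\Psi$ be the sum of the row numbers of the core pixels. It is nonnegative and initially at most $nh$. Every outcome 2 is followed by a lift, and no pixel ever returns to the core. Outcome 2 thus occurs at most $n$ times, and it accounts for at most $nh$ interchanges, each of which increases $\Psi$ by one. Nothing else increases $\Psi$. Each interchange in outcome 1 decreases $\Psi$ by one, so there are at most $2nh$ of them.

No tower ever exceeds row $h+n$. Rules 1–5 each use at least one interchange, and Rule 6 is applied at most $h$ times. Hence the algorithm terminates. ∎

**Theorem 12.** *Any two valid images with $n$ black pixels in a square of side $D$ are connected by $\mathcal O(n^2+nD)$ interchanges. Up to translation, any two are connected by $\mathcal O(n^2)$ interchanges.*

*Proof.* Apply Lemma 11 to each image within its own bounding box, where $w,h\le n$ and $Y=h+n$. This gives two vertical segments after $\mathcal O(n^2)$ interchanges.

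A segment advances one unit along its axis when its last pixel is carried to the front, which takes $\mathcal O(n)$ interchanges. It turns by $90^\circ$ when its pixels are carried from one end to a perpendicular arm at the other end, which takes $\mathcal O(n^2)$. Two turns and a translation by $\mathcal O(D)$ units bring the first segment onto the second. We then reverse the sweep of the second image. ∎

## 6 An input-sensitive algorithm

Let both images lie in $Q=[1,D]^2$. If $n\le101D$, then Theorem 12 already gives $\mathcal O(nD)$. We therefore assume $n>101D$, which implies $D>101$, and we set $S=10D$.

The sweep is expensive only because towers grow tall. We avoid this in two phases. **Gather** obtains one tower that is much taller than the rest of the image. **Scaffold** turns this tower into a roof that collects the surplus of all later towers.

### 6.1 Gather

Several towers may grow at the same rate, so the sweep alone does not produce a dominant one. We let the tallest tower extend a temporary arm toward the others and take their upper parts.

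**Lemma 13 (★).** *With $\mathcal O(nD)$ interchanges, we can reach an image that lies in $[1,S]^2$, except for one vertical segment whose top lies between rows $10S$ and $10S+D$.*

### 6.2 Scaffold

We rotate and translate the plane so that this square becomes $[4,S+3]^2$ and the segment leaves it toward the west. The same map works for both input images. Let $Q'=[1,S+3]^2$.

The ***scaffold*** is the path of $2S+24$ pixels that runs west from $(0,1)$ to $(-4,1)$, north to $(-4,S+10)$, and east to $(S+6,S+10)$. Its last segment is the ***roof***. The ***store*** consists of the rows directly above the roof, with the same width. It is filled from bottom to top, and each row from left to right. Since $n\le D^2$, it never needs more than $D$ rows.

**Lemma 14 (★).** *With $\mathcal O(D^2)$ further interchanges, we can reach an image that consists of the scaffold, an initial part of the store, and a subset of $Q'$.*

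**Theorem 15.** *Any two valid images with $n$ black pixels in a square of side $D$ are connected by $\mathcal O(nD)$ interchanges.*

*Proof.* After Lemmas 13 and 14, we run Algorithm 1 on $Q'$, ignoring the scaffold and the store, until $y=1$. We make one change. Whenever a pixel is delivered to a top position in row $S+8$, it continues to row $S+9$. From there, it follows the underside of the roof to the east and goes around the end to the next free place in the store. All towers end in row $S+7$ or lower, so this is a route, and its length is $\mathcal O(D)$.

We check that Lemma 11 still applies while $y\ge2$.

- Before a pixel is diverted to the store, the tower operations visit only pixels in columns at least $0$ and in rows $3,\dots,S+8$. Their rings do not meet the scaffold.
- No pixel of the scaffold or the store lies weakly below and to the right of a pixel of $Q'$. Lemma 5 therefore applies with the box $Q'$.
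- In Rule 6, the presence of the scaffold forces every remaining pixel of row $y$ to have a black pixel below it.
- We let a stored pixel keep the contribution to $\Phi$ that it had in row $S+8$. The proofs of Lemmas 7–10 use only that the receiving tower does not become shorter, so the operations remain cheap, apart from the trips to the store.

The sweep thus takes $\mathcal O(nD)$ interchanges, and the at most $n$ trips to the store take another $\mathcal O(nD)$.

When $y=1$, connectivity implies that the black pixels of $Q'$ form a single run, attached to $(0,1)$, together with its towers. We dismantle the towers from right to left. Each top pixel descends the east side of its tower, goes around the end of the run, and follows the outer side of the run and the scaffold to the store. We then remove the run in the same way, starting at its right end. Each pixel needs $\mathcal O(D)$ interchanges.

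The result consists of the scaffold and the first $n-(2S+24)$ places of the store. It is the same for both inputs, so we finish by reversing the sequence of the second image. ∎

## 7 Conclusion

We have shown that $\Theta(n^2)$ interchanges are necessary and sufficient in the worst case for $B_4,W_4$-connected images. Together with [5], this gives tight bounds for all four combinations of foreground and background connectivity. We also obtained an optimal bound in terms of the side length of a square that contains the input.

Several questions remain. Our sequences use space at distance $\mathcal O(D)$ around the input, and we do not know whether a margin of constant width suffices. Lemma 4 is specific to the plane, so we have no corresponding result in three dimensions. Finally, Corollary 3 proves only the lower half of the conjecture in [6]. Is there a polynomial upper bound on the time to compression?

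## A Omitted proofs from Section 5

**Proof of Lemma 8(a).** We carry the top pixel of column $x$ down the side positions $(x-1,y+s-1),\dots,(x-1,y+2)$ and distinguish two cases. Each case leaves height $s-1$ in column $x$ and height at least $s$ in column $x+2$, after which we merge the two towers.

The $j$th step of this merge raises a pixel by at least $j+1$ rows and moves it two columns to the right. Let $\rho$ be the total rise. The merge uses $\rho$ interchanges and increases $\Phi$ by $2\rho+2(s-1)$, where
$$\rho\ge(s-1)(s+2)/2\ge2s-1\ge5 .$$

*Case 1: $(x-2,y)$ is black.* The pixel steps to the top position $(x-2,y+1)$. If column $x-3$ has a tower, of height $t'$, the pixel continues through the side positions in column $x-2$ to the top of that tower. Otherwise it stays as a new tower, and we set $t'=0$. In both situations, (S.2) holds.

This takes at most $s+t'+1$ interchanges and changes $\Phi$ by at least $2t'-2(s-1)-3$. Including the merge, we use at most $2\rho+t'$ interchanges, and $\Delta\Phi\ge2\rho+2t'-3\ge\rho+2t'$.

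*Case 2: $(x-2,y)$ is white.* Then $(x-1,y+1)$ is a top position or a side position, depending on the color of $(x-1,y)$. We park the pixel there.

The two towers now have different heights, and we perform one step of Lemma 7. The parked pixel lies in a ring of that route only if $s=3$. It is then the SW neighbor of the starting pixel, next to the black S neighbor, so the starting pixel is still simple.

Column $x$ now has height $s-2\ge1$. We carry the parked pixel back up column $x-1$ to its top position. These moves take $2s-1$ interchanges and increase $\Phi$. Including the merge, we use at most $2\rho$ interchanges, and $\Delta\Phi\ge2\rho$. ∎

**Proof of Lemma 8(b).** Here $(x+1,y)$ is black. If $s=1$, we use the route
$$(x,y+1),\ (x+1,y+1),\ (x+2,y+2).$$
It takes two interchanges, and $\Delta\Phi=4$.

If $s=2$, we use the following three routes in order:

1. $(x,y+2),\ (x+1,y+1)$;
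2. $(x,y+1),\ (x+1,y+2),\ (x+2,y+3)$;
3. $(x+1,y+1),\ (x+1,y+2),\ (x+1,y+3),\ (x+2,y+4)$.

They take six interchanges, and $\Delta\Phi=12$. Every listed pixel is a top or side position at the time it is used. ∎

**Proof of Lemma 9.** Let $t$ be the height of the tower. For $r=y+t,\dots,y+2$ in this order, we move $(x,r)$ to $(x+1,r-1)$. Before this move, the black pixels above row $y$ occupy rows $y+1,\dots,r$ of column $x$ and rows $r,\dots,y+t-1$ of column $x+1$. Columns $x-1$ and $x+2$ have none.

We first flip $(x+1,r-1)$. Its black ring pixels are NW, W, SW, possibly N, and, for $r=y+2$, also S and possibly SE. They form one arc, and E is white, so the pixel is simple.

We then flip $(x,r)$. Its black ring pixels are S, SE, and an initial part of E, NE, so it is simple as well.

Afterward, column $x$ has height 1 and column $x+1$ has height $t-1$. We carry $(x,y+1)$ through the side positions in column $x$ to the top position $(x+1,y+t)$. In total, we use at most $2t$ interchanges, and $\Delta\Phi=t$. ∎

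**Proof of Lemma 10.** Let $t\ge0$ be the height in column $b$. The route starts at $(a,y)$ and visits the top positions $(a+1,y+1),\dots,(b-1,y+1)$, if there are any. It then climbs the side positions in column $b-1$ up to row $y+t$ and ends at $(b,y+t+1)$.

If $b=a+1$ and $t\ge1$, the first of these side positions is $(a,y+1)$. It qualifies because $(a,y)$ has been vacated and $(a-1,y)$ is white.

We use at most $b-a+t+1$ interchanges, and $\Delta\Phi=b+2(y+t+1)$. ∎

## B Omitted proofs from Section 6

**Proof of Lemma 13.** We run Algorithm 1 until a pixel is first delivered to row $10D$. This happens because the final segment would have $n>101D$ pixels. Whenever we interrupt the algorithm, we first return a parked pixel, if there is one, so that the image is swept. Let $T$ be the tower that reaches row $10D$, and let $x$ denote its current column. It is strictly taller than all other towers.

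We now perform a *round*, which lowers all other towers. We describe it for the towers to the right of $T$; the left side is symmetric. Number these towers $j=1,2,\dots$ by increasing distance from $T$, and let $\rho_j=2D+4j$. Since $j\le D/2$, we have $\rho_j\le4D$.

In this order, we move all pixels of tower $j$ above row $\rho_j+2$ onto $T$. Let $x'$ be the column of tower $j$, and suppose that it has such pixels. If $x'=x+2$, we use Lemma 7. Otherwise, all towers in between end in row $\rho_j-2$ or lower, and we proceed in three steps.

1. We build an arm in row $\rho_j$ from column $x+1$ to column $x'-2$. To do so, we carry top pixels of $T$ down its east side and along the top of the arm. The tower $T$ has more than enough pixels above row $\rho_j$.
2. We carry each surplus pixel of tower $j$ down column $x'-1$ to row $\rho_j+2$, and then diagonally to $(x'-2,\rho_j+1)$. From there, it follows the top of the arm and climbs $T$.
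3. We return the arm to the top of $T$, starting at its tip.

The rings visited in column $x'-1$ contain only black pixels of tower $j$. Those visited in columns $x,\dots,x'-2$ contain only black pixels of $T$ and the arm. Hence all of these walks are routes.

After the round, every other tower ends in row $4D+2$ or lower. We resume Algorithm 1 until another tower reaches row $10D-1$, perform a new round, and so on. Since $T$ remains strictly tallest, it never loses a pixel during the sweep. We stop as soon as $T$ reaches row $100D$, and we return the arm if there is one. The top of $T$ then lies between rows $100D$ and $101D$, and everything else lies in $[1,S]^2$.

Every complete round after the first adds at least $5D$ pixels to $T$, so there are $\mathcal O(1)$ rounds. Each part of the sweep takes $\mathcal O(nD)$ interchanges by Lemma 11. In a round, every tower that gives up pixels has height more than $D$, so we build at most $n/D$ arms. Each arm costs $\mathcal O(D^2)$ interchanges, and each transferred pixel costs $\mathcal O(D)$. The total is $\mathcal O(nD)$. ∎

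**Proof of Lemma 14.** The segment lies in some row $\ell\le S+3$ and has at least $9S$ pixels to the west of the square. We take its pixels west of column 1, starting at the tip, and use them to build a tail in column 1 that hangs down from $(1,\ell)$. Each pixel follows the underside of the segment and then the west side of the tail. The visited rings lie in columns at most 2, so they avoid the square.

The tail now has at least $8S-5\ge2S+24$ pixels below row 1. We carry them up its west side, starting at the tip, and use them to build the scaffold in order from $(0,1)$. Each pixel follows the outer side of the part already built, and the remaining pixels go to the store. The visited rings contain no black pixels other than those of the tail, the scaffold, and the store.

We move $\mathcal O(D)$ pixels, each over a distance of $\mathcal O(D)$. What remains of the segment and the tail lies in $Q'$. ∎
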